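\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{algorithmic}
\usepackage[section]{algorithm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\best}{\operatorname{top}}
\newcommand{\tow}{\operatorname{tow}}

\begin{document}
\title{Least unpopular matchings: random instances and the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how close to popular a matching can be when preferences are random. Each of $n$ agents ranks $m$ posts. The {\em unpopularity factor} of a matching is the largest ratio by which another matching outvotes it, and minimizing it is NP-hard. For $m=n$ and uniformly random lists, the least unpopularity factor is at least $2$ with high probability, by results of Mahdian (EC 2006) and McCutchen (LATIN 2008). Huang, Kavitha, Michail and Nasre (Algorithmica 2011) showed that its expectation is $O(\log n)$. We show that it equals $\log^* n+O(1)$, both with high probability and in expectation. More generally, we determine it up to an additive constant for all $n$ and $m$, even when some posts are more attractive than others by a bounded factor. For $m=\alpha n$ with $\alpha>1$ it equals $\log^*\frac{1}{\alpha-1}+O(1)$.

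The upper bound is attained by the polynomial time algorithm of Huang et al., which is therefore optimal up to an additive constant on random instances. Our analysis uses the Dulmage--Mendelsohn decomposition to show that a constant fraction of the agents remain free to exchange posts until the last round.
\end{abstract}

\section{Introduction}
We study the least unpopularity factor problem on random instances. An instance $G$ has a set $\A$ of $n$ agents and a set $\p$ of $m$ posts, and every agent has a strict ranking of all the posts. An agent compares two matchings by the posts they give her, and regards being unmatched as worst. Write $\phi(M',M)$ for the number of agents who are better off in $M'$ than in $M$.

\begin{definition}
The {\em unpopularity factor} $u(M)$ is the least $c\ge0$ such that $\phi(M',M)\le c\,\phi(M,M')$ for all matchings $M'$. It is $\infty$ if there is no such $c$. Let $u^*(G)=\min_M u(M)$.
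\end{definition}

The matchings with $u(M)\le1$ are the {\em popular} matchings~\cite{AIKM07}. McCutchen~\cite{McC08} proposed minimizing $u(M)$ when no popular matching exists. He showed that this is NP-hard, and that $u^*(G)\ge2$ in such instances.

\smallskip
\noindent{\bf Our problem.} Suppose that the lists are independent and uniformly random. Mahdian~\cite{Mah06} proved that popular matchings appear at the threshold $m/n\approx1.42$. Below it, and in particular for $m=n$, we have $u^*(G)\ge2$ with high probability. Huang, Kavitha, Michail and Nasre~\cite{HKMN11} gave an algorithm whose output has unpopularity factor less than its number of rounds. For $m=n$ they bounded the expected number of rounds by $O(\log n)$, and they observed low unpopularity in simulations. We ask for the true value of $u^*(G)$ below Mahdian's threshold. As far as we know, these have remained the best bounds, and it was not known whether $u^*(G)$ stays bounded as $n$ grows.

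We work in a slightly more general model. Fix $\kappa\ge1$ and give each post $p$ a weight $w_p\in[1,\kappa]$. In a {\em random instance}, every agent independently builds her list from the top, each time drawing one of the remaining posts with probability proportional to its weight. The uniform model is the case $\kappa=1$. Unless stated otherwise, constants depend only on $\kappa$, and $n$ is large in terms of these constants.

Let $\tow(0)=1$ and $\tow(j+1)=e^{\tow(j)}$, and let $\log^*x$ be the least $j\ge0$ with $\tow(j)\ge x$. Then $\log^*e^x=1+\log^*x$ for $x>0$. Put
\[
\mu=\min\{n,m\},\qquad \Delta=m-\mu+1,\qquad L=\log^*\frac n\Delta-\log^*\frac nm .
\]
We always have $L\ge0$, and $L=\log^*n$ when $m=n$.

\subsection{Our contributions}
\begin{itemize}
\item With probability $1-O(n^{-1/2})$, every matching of a random instance has unpopularity factor at least $L-O(1)$ (Theorem~\ref{thm:lower}). So the least unpopularity factor of a balanced market is unbounded.
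\item With probability $1-O(1/n)$, the algorithm of~\cite{HKMN11} stops within $L+O(1)$ rounds (Theorem~\ref{thm:upper}). Hence $u^*(G)=L+O(1)$, and the algorithm solves this NP-hard problem on random instances up to an additive constant (Theorem~\ref{thm:main}).
\item We determine the scale of the surplus of posts needed for unpopularity factor at most $k$. It is $n/\tow(k+O(1))$ (Corollary~\ref{cor:surplus}). Mahdian's theorem gives the surplus $0.42n$ for $k=1$.
\end{itemize}

\subsection{Related work}
Popularity goes back to G\"ardenfors~\cite{Gar75}. For one-sided lists, Abraham et al.~\cite{AIKM07} showed how to decide efficiently whether a popular matching exists. Mahdian's analysis of random instances was extended to weighted agents by Itoh and Watanabe~\cite{IW10} and to incomplete lists by Ruangwises and Itoh~\cite{RI19}. Ruangwises and Watanabe~\cite{RW14} studied random instances under the additive relaxation, in which a matching may lose by $\varepsilon n$ votes. When all vertices have strict preferences and vote, Huang and Kavitha~\cite{HK13} showed that factor $O(\log n)$ is always achievable. With one-sided lists no such guarantee holds, since identical lists force factor $n-1$ when $m=n$.

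The closest work to ours is~\cite{HKMN11}. The algorithm and its deterministic guarantee (Lemma~\ref{lem:guarantee}) are taken from there. We also use McCutchen's view of the unpopularity factor as the length of a chain of promotions~\cite{McC08}, and the graph of first and second posts from~\cite{Mah06}. The counting in Lemma~\ref{lem:trees} adapts the trifurcation argument of Burton and Keane~\cite{BK89}. Recurrences that grow like a tower are familiar from parallel load balancing~\cite{LW11}, where an unplaced ball contacts more bins in each round. Here an agent contacts only one post per round, and the growth comes from agents who are already matched.

\section{Background}
\label{sec:background}
Let $H$ be a bipartite graph on $\A\cup\p$. A vertex is {\em even} if some maximum matching misses it. It is {\em odd} if it is not even but has an even neighbor, and {\em unreachable} otherwise.

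\begin{lemma}[Dulmage--Mendelsohn~\cite{DM58}; see~\cite{LP86}]
\label{lem:dm}
All neighbors of an even vertex are odd. Every maximum matching pairs each odd vertex with an even vertex, and each unreachable vertex with an unreachable vertex.
\end{lemma}

Obtain $H'$ from $H$ by deleting the odd--odd and odd--unreachable edges. Then $H'$ has the same maximum matchings as $H$. It is the disjoint union of three graphs: one on the even agents and odd posts, one on the odd agents and even posts, and one on the unreachable vertices. We need two consequences.

\begin{property}
\label{prop:mix}
For maximum matchings $N_1$ and $N_2$, some maximum matching misses exactly the agents missed by $N_1$ and exactly the posts missed by $N_2$.
\end{property}
\begin{proof}
Use $N_1$ on the first of the three graphs and $N_2$ on the other two.\qed
\end{proof}

\begin{property}
\label{prop:surplus}
A nonempty set $S$ of odd agents has more than $|S|$ neighbors in $H'$.
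\end{property}
\begin{proof}
Take a neighbor of $S$ in $H'$. It is even, so some maximum matching misses it. That matching pairs $S$ with $|S|$ other neighbors.\qed
\end{proof}

For a nonempty set $S$ of posts, let $\best_a(S)$ be the post in $S$ that agent $a$ likes best. Algorithm~\ref{alg} is the algorithm of~\cite{HKMN11}, written for complete strict lists. When $m<n$, their version spends one more round assigning the leftover agents to dummy last-resort posts.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\STATE Set $X_0=\A$, $Y_0=\p$ and $M_0=\emptyset$. Let $H'_0$ have no edges.
\FOR{$t=1,2,\ldots$}
\STATE For each $a\in X_{t-1}$, set $g_t(a)=\best_a(Y_{t-1})$.
\STATE Form $H_t$ by adding the edges $(a,g_t(a))$, $a\in X_{t-1}$, to $H'_{t-1}$.
\STATE Augment $M_{t-1}$ to a maximum matching $M_t$ of $H_t$.
\STATE If $|M_t|=\mu$, return $M_t$.
\STATE Let $X_t\subseteq X_{t-1}$ and $Y_t\subseteq Y_{t-1}$ consist of the members that are even in $H_t$.
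\STATE Form $H'_t$ by deleting the odd--odd and odd--unreachable edges of $H_t$.
\ENDFOR
\end{algorithmic}
\caption{The algorithm of Huang, Kavitha, Michail and Nasre~\cite{HKMN11}.}
\label{alg}
\end{algorithm}

Let $K$ be the number of rounds. For $t<K$, we call the vertices in $X_t\cup Y_t$ {\em active} after round $t$. We say that a vertex is even (or odd) {\em in round $t$} if it is so in $H_t$.

Augmenting keeps matched vertices matched. So a vertex missed by $M_t$ was even in every round so far, and is active. In particular,
\begin{equation}
\label{eq:floor}
|Y_t|\ge m-|M_t|\ge\Delta\qquad\text{for }t<K .
\end{equation}
For $t<K$ there is an agent $a$ missed by $M_t$. By Property~\ref{prop:mix}, some maximum matching of $H'_t$ misses both $a$ and $g_{t+1}(a)$. Hence the matching grows in every round, and $K\le n$.

The graph $H_1$ is a union of stars centered at posts. Therefore $X_1$ is the set of agents who share their first choice with someone else, and $Y_1$ is the set of posts that are nobody's first choice.

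\begin{lemma}[\cite{HKMN11}]
\label{lem:guarantee}
We have $u(M_K)\le K$. If $m\ge n$, then $u(M_K)\le K-1$.
\end{lemma}
\begin{proof}
We include the short proof. The {\em level} of a post $p$ is the largest $t\le K$ with $p\in Y_{t-1}$. Posts of level less than $K$ are matched in $M_K$. An agent has the level of her post, or level $K+1$ if she is unmatched.

Suppose that $a$ prefers $q$ to her position in $M_K$. We claim that $q$ is matched and has a smaller level than $a$. If $a$ is matched to $g_t(a)$, this holds because $g_t(a)\in Y_{t-1}$ and $q\notin Y_{t-1}$. If $a$ is unmatched, it holds because all posts are then matched.

Now fix a matching $M'$. Send each agent who gains in $M'$ to the owner in $M_K$ of her new post. This map is injective and decreases the level. The owner does not keep her post, so she either gains or loses. Thus the gainers form disjoint chains, each followed by its own loser. A chain has at most $K$ gainers, and at most $K-1$ if all agents are matched.\qed
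\end{proof}

Finally we record how the random lists are exposed.

\begin{lemma}
\label{lem:fresh}
Let $\p=S_0\supset S_1\supset\dots\supset S_t\ne\emptyset$, and let $p_i\in S_{i-1}\setminus S_i$. Conditioned on $\best_a(S_{i-1})=p_i$ for $1\le i\le t$, every $Z\subseteq S_t$ satisfies
\[
\frac{|Z|}{\kappa|S_t|}\le\Pr[\best_a(S_t)\in Z]\le\frac{\kappa|Z|}{|S_t|}.
\]
\end{lemma}
\begin{proof}
Generate the list of $a$ by sorting independent exponential variables of rates $w_p$. The conditioning involves the variables in $S_t$ only through the value of their minimum. The position of this minimum is independent of its value, and equals $p$ with probability proportional to $w_p$.\qed
\end{proof}

The {\em history} of the first $t$ rounds is the collection of values $g_i(a)$ with $i\le t$. It determines $H_i$, $H'_i$, $X_i$ and $Y_i$ for $i\le t$. A given history is an intersection of events about individual lists, so the lists stay independent when we condition on it. If $a\in X_t$, then $g_i(a)$ is odd in round $i$, and so $g_i(a)\notin Y_i$ for all $i\le t$. Hence, given the history, the posts $g_{t+1}(a)$ for $a\in X_t$ are independent and obey Lemma~\ref{lem:fresh} with $S_t=Y_t$.

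\section{A lower bound for every matching}
\label{sec:lower}
In this section we give an obstruction that applies to all matchings at once. Starting from $I_0=\p$, repeatedly remove every post that is some agent's favorite among those left:
\[
I_{t+1}=I_t\setminus\{\best_a(I_t):a\in\A\}.
\]
If $I_t$ is empty, so is $I_{t+1}$.

\begin{lemma}
\label{lem:chain}
If $|I_t|\ge\Delta$, then $u^*(G)\ge t$.
\end{lemma}
\begin{proof}
Let $M$ be a matching with $u(M)<\infty$. No agent prefers an unmatched post to her position in $M$. So $|M|=\mu$, and only $\Delta-1$ posts are unmatched. Choose a matched post $p_t\in I_t$, with owner $a_t$.

For $j=t,\ldots,1$, let $p_{j-1}=\best_{a_j}(I_{j-1})$. This post lies in $I_{j-1}\setminus I_j$, and $a_j$ prefers it to $p_j\in I_j$. It is therefore matched, and we let $a_{j-1}$ be its owner. The posts $p_0,\ldots,p_t$ are distinct. Move $a_j$ to $p_{j-1}$ for every $j\ge1$, and leave $a_0$ unmatched. Then $t$ agents gain and one loses.\qed
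\end{proof}

\begin{example}
Consider the following lists.
\[
\begin{array}{l@{\qquad\qquad}l}
a_1:\ p_1\ \ p_2\ \ p_3\ \ p_4 & a_3:\ p_2\ \ p_1\ \ p_3\ \ p_4\\
a_2:\ p_1\ \ p_3\ \ p_2\ \ p_4 & a_4:\ p_2\ \ p_3\ \ p_4\ \ p_1
\end{array}
\]
Here $I_1=\{p_3,p_4\}$ and $I_2=\{p_4\}$, so $u^*(G)\ge2$. Algorithm~\ref{alg} takes three rounds, so $u^*(G)=2$. After round $2$ only one agent is unmatched, but all four are active, since any of them can be the one left out.
\end{example}

Define $b_0=n/m$ and $b_{t+1}=2b_te^{2\kappa b_t}$.

\begin{lemma}
\label{lem:survive}
If $n/b_T\ge2\kappa$, then $\Pr[\,|I_T|<n/b_T\,]\le4b_T/n$.
\end{lemma}
\begin{proof}
We have $|I_0|=n/b_0$. For $t<T$, condition on all the values $\best_a(I_i)$ with $i<t$, and suppose that $y=|I_t|\ge n/b_t$. By Lemma~\ref{lem:fresh}, a post of $I_t$ stays in $I_{t+1}$ with probability at least $(1-\kappa/y)^n\ge e^{-2\kappa b_t}$. So the mean of $|I_{t+1}|$ is at least $2n/b_{t+1}$.

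The events that two given posts stay are negatively correlated, because $1-\pi-\pi'\le(1-\pi)(1-\pi')$ for probabilities $\pi,\pi'$. Hence the variance of $|I_{t+1}|$ is at most its mean. By Chebyshev's inequality, $|I_{t+1}|<n/b_{t+1}$ has probability at most $2b_{t+1}/n$. Since $b_{t+1}\ge2b_t$, these probabilities add up to at most $4b_T/n$.\qed
\end{proof}

\begin{theorem}
\label{thm:lower}
With probability $1-O(n^{-1/2})$, a random instance has $u^*(G)\ge L-O(1)$.
\end{theorem}
\begin{proof}
We may assume $n>\Delta$, as otherwise $L=0$. Then $b_0>1/2$. Let $T\ge0$ be the least integer with $b_{T+1}>\sqrt{n/\Delta}$. If $T\ge1$, then $n/b_T\ge\sqrt{n\Delta}\ge\max\{\Delta,\sqrt n\}$. Lemmas~\ref{lem:chain} and~\ref{lem:survive} now give $u^*(G)\ge T$ with probability at least $1-4/\sqrt n$. For $T=0$ this inequality is trivial.

It remains to estimate $T$. Put $\zeta_t=12\kappa b_t\ge6$. Then $\zeta_{t+1}=2\zeta_te^{\zeta_t/6}\le e^{\zeta_t}$. Also $n/\Delta<b_{T+1}^2\le e^{\zeta_{T+1}}$. Therefore
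\[
\log^*(n/\Delta)\le T+2+\log^*\zeta_0\le T+\log^*(n/m)+O(1),
\]
which says that $T\ge L-O(1)$.\qed
\end{proof}

\section{The structure of the active agents}
\label{sec:structure}
The sets $I_t$ shrink quickly because all $n$ agents choose a post at every step. In Algorithm~\ref{alg} only the active agents choose, and a chosen post need not become inactive. In this section we prove two deterministic lemmas that deal with these differences.

Fix a round $t<K$. Call a set $J\subseteq X_t$ {\em free} if some maximum matching of $H'_t$ misses all of $J$. Call it {\em small} if $|J|<\mu-|M_t|$. For a free set $J$, let
\[
R_t(J)=\{a\in X_t\setminus J:\ J\cup\{a\}\text{ is free}\}.
\]
The empty set is free and small, and $R_t(\emptyset)=X_t$.

The sets of agents missed by maximum matchings are the bases of a matroid, namely the dual of a transversal matroid~\cite{Oxl11}. One basis, the set missed by $M_t$, lies in $X_t$. So every free set $J$ extends to a basis $B\subseteq X_t$, and
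\begin{equation}
\label{eq:basis}
B\setminus J\subseteq R_t(J),\qquad |B|=n-|M_t| .
\end{equation}

\subsection{Active agents compete for few posts}

\begin{property}
\label{prop:persist}
Let $1\le i\le t<K$.
\begin{itemize}
\item[(a)] If an agent is even in rounds $i,\ldots,t$, then all her edges in $H_i$ belong to $H'_t$, and her neighbors in $H_i$ are odd in rounds $i,\ldots,t$.
\item[(b)] If a post $p$ is odd in rounds $i,\ldots,t$ and $(a,p)$ is an edge of $H'_t$, then this edge was added in round $i$ or earlier, and $a$ is even in rounds $i,\ldots,t$.
\end{itemize}
\end{property}
\begin{proof}
An edge at an even vertex is not deleted, so (a) follows from Lemma~\ref{lem:dm}. In (b), the post $p$ is inactive after round $i$ and receives no later edges. So $(a,p)$ survives the deletions in rounds $i,\ldots,t$. As $p$ is odd in these rounds, $a$ must be even in them.\qed
\end{proof}

Suppose that $K\ge3$. For $X\subseteq X_2$, let $\tau(X)$ be the number of connected components of $H'_2$ that meet $g_3(X)$. Such a component contains a post of $Y_2$. So its posts are even, and its agents odd, in round $2$.

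\begin{lemma}
\label{lem:crowded}
Let $2\le t<K$, let $J\subseteq X_t$ be free and small, and let $X=R_t(J)$. Then $|g_1(X)|+|g_2(X)|<|X|$. If $t\ge3$, then moreover
\begin{equation}
\label{eq:crowded}
|g_1(X)|+|g_2(X)|+\tau(X)<|X| .
\end{equation}
\end{lemma}
\begin{proof}
Take a basis $B$ as in~(\ref{eq:basis}), and a maximum matching $N$ of $H'_t$ that misses $B$. Since $J$ is small, $B\setminus J$ is nonempty. So $N$ matches fewer than $|X|$ agents of $X$. We exhibit enough distinct posts that $N$ matches into $X$.

Let $W$ be the set of even agents of the graph $H'_t-J$. Then $X=W\cap X_t$. The matching $N$ is maximum in this graph, so by Lemma~\ref{lem:dm} it matches every neighbor of $W$ into $W$.

First let $p\in g_i(X)$, where $i\in\{1,2\}$. By Property~\ref{prop:persist}(a), $p$ is a neighbor of $W$ and is odd in rounds $i,\ldots,t$. By Property~\ref{prop:persist}(b), its partner $N(p)\in W$ is even in rounds $i,\ldots,t$, and their edge was added no later than round $i$. It was added exactly in round $i$, because posts of $Y_1$ have no edges in $H_1$. Thus $N(p)\in X_{i-1}$. It follows that $N(p)\in X_t$, and so $N(p)\in X$. The sets $g_1(X)$ and $g_2(X)$ are disjoint, which proves the first inequality.

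Now let $t\ge3$, and let $T$ be a component of $H'_2$ that meets $g_3(X)$. Let $Q$ be the set of posts of $T$ that are odd in rounds $3,\ldots,t$ and have a neighbor in $W$ in the graph $H'_t$. By Property~\ref{prop:persist}(a), $Q$ contains the posts of $T$ in $g_3(X)$, so it is nonempty. By Property~\ref{prop:persist}(b), each $q\in Q$ has a partner $N(q)\in W$ who is even in rounds $3,\ldots,t$, along an edge added in round $3$ or earlier.

We claim that one of these edges was added in round $3$. Otherwise they all lie in $H'_2$, and the partners of $Q$ are $|Q|$ agents of $T$. By Property~\ref{prop:persist}(a), all their neighbors in $H'_2$ belong to $Q$. These agents are odd in round $2$, so this contradicts Property~\ref{prop:surplus}.

The agent on this edge belongs to $X_2\cap W$ and is even in rounds $3,\ldots,t$. Hence she belongs to $X$. We thus get one post matched into $X$ from each of the $\tau(X)$ components. These posts are even in round $2$, whereas those in $g_1(X)\cup g_2(X)$ are odd in round $2$. So all the posts we have found are distinct.\qed
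\end{proof}

\subsection{Active posts have a short certificate}
The agents in $X_{t+1}$ all avoid $Y_{t+1}$ in round $t+1$. However, there are too many possibilities for $X_{t+1}$ to take a union bound over them when $Y_{t+1}$ is small. The next lemma gives a set of agents who avoid $Y_{t+1}$ and can be described by naming at most $|Y_{t+1}|$ agents.

\begin{lemma}
\label{lem:certificate}
Let $t\ge1$ and $t+1<K$. There is a small free set $J\subseteq X_t$ with $|J|\le|Y_{t+1}|$ such that $g_{t+1}(a)\notin Y_{t+1}$ for every $a\in R_t(J)$.
\end{lemma}
\begin{proof}
Let $S=\{a\in X_t:g_{t+1}(a)\in Y_{t+1}\}$, and let $J$ be a maximal free subset of $S$. Then $R_t(J)\cap S=\emptyset$. It remains to bound $|J|$.

Let $D$ be the set of even posts, and $O$ the set of odd agents, in round $t+1$. All neighbors of $D$ in $H_{t+1}$ lie in $O$. In particular $J\subseteq O$. Applying Lemma~\ref{lem:dm} to $M_{t+1}$ gives $|D|-|O|=m-|M_{t+1}|$.

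Let $V\subseteq Y_t$ be the set of posts missed by $M_t$. By Property~\ref{prop:mix}, some maximum matching of $H'_t$ misses $J$ and covers every post outside $V$. It matches $D\setminus V$ into $O\setminus J$. Hence $|D|-|D\cap V|\le|O|-|J|$, that is,
\[
|J|\le|D\cap V|-(m-|M_{t+1}|).
\]
Since $D\cap V\subseteq Y_{t+1}$, we get $|J|\le|Y_{t+1}|$. Since $|V|=m-|M_t|$, we also get $|J|\le|M_{t+1}|-|M_t|<\mu-|M_t|$.\qed
\end{proof}

\section{The number of rounds on random instances}
\label{sec:rounds}
In this section we show that the sets $R_t(J)$ have linear size, and then that the active posts disappear as quickly as the sets $I_t$ do. Put $\lambda=1+8e\kappa$. The main case is $n/2<m\le\lambda n$.

Call a post a {\em triple} if it is the first choice of exactly three agents. In the main case there is a constant $0<\gamma\le1/2$ such that, with probability $1-O(1/n)$,
\begin{equation}
\label{eq:gamma}
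|I_2|\ge\gamma n\quad\text{and there are at least $\gamma n$ triples.}
\end{equation}
The first assertion follows from Lemma~\ref{lem:survive}, since $b_2=O(1)$. For the second, an agent ranks a given post first with probability $\Theta(1/n)$, so the expected number of triples is $\Theta(n)$. Changing one list changes this number by at most $2$, and the bounded differences inequality~\cite{McD89} applies.

When $K\ge3$, the posts of $I_2$ are isolated in $H_2$. So $I_2\subseteq Y_2\subseteq Y_1$.

\subsection{Large trees contain few posts}
To use~(\ref{eq:crowded}), we must exclude the possibility that a few components of $H'_2$ contain much of $Y_2$. Suppose that $K\ge2$. Let $\Gamma$ be the multigraph on $\p$ with an edge between $g_1(a)$ and $g_2(a)$ for each $a\in X_1$. Every edge joins $\p\setminus Y_1$ to $Y_1$. The {\em size} of a subgraph is the number of its vertices in $Y_1$.

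When $K\ge3$, every component $T$ of $H'_2$ that meets $Y_2$ corresponds to a tree component of $\Gamma$. Indeed, $T$ has more posts than agents by Property~\ref{prop:surplus}, and every agent has at most two edges in $H_2$. As $T$ is connected, it is a tree that contains both edges of each of its agents. Its posts are even and lost no edges. So $T$ is also a component of $H_2$.

\begin{lemma}
\label{lem:trees}
Let $n/2<m\le\lambda n$. For every $\eta\in(0,1)$ there is a $\delta=\delta(\eta,\kappa)>0$ such that the following holds for large $n$. Condition on a first round with $K\ge2$ and at least $\gamma n$ triples. Then, with probability at least $1-2^{-\delta n}$, every family of at most $\delta n$ tree components of $\Gamma$ has total size at most $\eta n$.
\end{lemma}
\begin{proof}
Set
\[
\rho=\frac{\eta}{2\kappa\lambda},\qquad
\Lambda=2^{12+12\lambda/\eta},\qquad
\delta=\frac{\gamma\rho^3}{4\Lambda},\qquad
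k=\lceil\delta n\rceil .
\]
Call a subgraph {\em large} if its size is at least $\eta n/(6k)$. There can be at most $h=6\lambda k/\eta$ disjoint large subgraphs. Let $\mathcal B$ be the event that some family of at most $k$ tree components has total size more than $\eta n$.

Every triple has degree three in $\Gamma$ and lies outside $Y_1$. Call a set $S$ of $k$ triples {\em good} if all $3k$ edges at $S$ end in large tree components of $\Gamma-S$. We count good sets in two ways.

{\it Lower bound.} Fix $S$. If $\mathcal B$ holds, then deleting $S$ splits the trees of the family into at most $3k$ trees of the same total size. The pieces that are not large have total size at most $\eta n/2$. Hence $\mathcal B$ implies that the large tree components of $\Gamma-S$ have total size at least $\eta n/2$. This last event is independent of the edges at $S$. Given $\Gamma-S$ for which it holds, each of these edges independently ends in such a component with probability at least $\rho$, by Lemma~\ref{lem:fresh}. So the expected number of good sets is at least
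\begin{equation}
\label{eq:good}
(\gamma n/k)^k\rho^{3k}\Pr[\mathcal B].
\end{equation}

{\it Upper bound.} Fix $\Gamma$. For a good set $S$, let $U$ be the union of the components of $\Gamma$ that meet $S$. These components are large, so there are at most $2^h$ possibilities for $U$. Call a triple $v$ a {\em fork} if every component of $\Gamma-v$ that contains a neighbor of $v$ is large. Every member of a good set is a fork. We show that each possible $U$ contains at most $h+12k$ forks.

Choose one good set that gives $U$, and delete its $3k$ edges from $U$. What remains is a forest $F$. Call the at most $6k$ ends of the deleted edges {\em special}, and let $\Phi$ be the set of forks in $U$ that are not special. No two members of $\Phi$ are adjacent, and each has degree three in $F$.

Contract each component of $F-\Phi$ to a vertex. The resulting forest has at least $|\Phi|$ vertices of degree three, and therefore at least $|\Phi|$ leaves. A leaf is a component of $F-\Phi$ that is attached in $F$ to a single fork $v$. If it contains no special vertex, then it is a component of $\Gamma-v$, and so it is large. The leaves are disjoint, and hence $|\Phi|\le6k+h$. Adding the special forks gives the bound $h+12k$.

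So there are at most $2^h\cdot2^{h+12k}=\Lambda^k$ good sets. Comparing with~(\ref{eq:good}) and using $k\le2\delta n$, we obtain $\Pr[\mathcal B]\le\bigl(\Lambda k/(\gamma\rho^3n)\bigr)^k\le2^{-k}$.\qed
\end{proof}

\subsection{Many agents stay active}

\begin{lemma}
\label{lem:pool}
There is a constant $0<c\le1/2$ such that the following holds with probability $1-O(1/n)$.
\begin{itemize}
\item[(a)] If $m>\lambda n$, then $K\le2$.
\item[(b)] If $m\le\lambda n$, then $|R_t(J)|\ge cn$ for all $3\le t<K$ and all small free sets $J\subseteq X_t$.
\end{itemize}
\end{lemma}
\begin{proof}
If $m\le n/2$, then~(\ref{eq:basis}) gives $|R_t(J)|\ge n-|M_t|-|J|>n-m\ge n/2$.

In the other cases we take a union bound over sets $X$ of $k\ge1$ agents. In each round, expose the choices of the agents in $X$ one at a time, and then those of the other agents. A choice in round $1$ or $2$ is a {\em repeat} if an earlier agent of $X$ chose the same post in that round. A choice in round $3$ is a repeat if an earlier agent of $X$ chose, in round $3$, a post in the same component of $H'_2$.

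{\it The case $m>\lambda n$.} If $K\ge3$, then Lemma~\ref{lem:crowded} with $t=2$ and $J=\emptyset$ gives a set $X$ with at least $k+1$ repeats among its $2k$ choices in rounds $1$ and $2$. As $|Y_1|\ge m-n$, each choice is a repeat with conditional probability at most $\kappa k/(m-n)\le k/(8en)$. Thus
\[
\Pr[K\ge3]\le\sum_{k\ge1}\Bigl(\frac{en}k\Bigr)^k4^k\Bigl(\frac k{8en}\Bigr)^{k+1}
=\sum_{k\ge1}\frac{k\,2^{-k}}{8en}=O(1/n).
\]

{\it The case $n/2<m\le\lambda n$.} Take $\eta=\gamma^2/(16e\kappa^2)$, take $\delta$ from Lemma~\ref{lem:trees}, and set $c=\min\{\eta,\delta\}$. There is nothing to prove if $K\le2$. By~(\ref{eq:gamma}) and Lemma~\ref{lem:trees}, we lose probability only $O(1/n)$ by requiring two further conditions:
\begin{itemize}
\item after round $1$, we have $|Y_1|\ge\gamma n$;
\item after round $2$, we have $|Y_2|\ge\gamma n$, and the conclusion of Lemma~\ref{lem:trees} holds.
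\end{itemize}
If (b) fails, then by~(\ref{eq:crowded}) some $X\subseteq X_2$ with $1\le k<cn$ has at least $2k+1$ repeats among its $3k$ choices.

Fix $X$, and abandon the exposure as soon as one of the two conditions fails or a member of $X$ becomes inactive. By Lemma~\ref{lem:fresh}, a choice in round $1$ or $2$ is a repeat with conditional probability at most $q=\kappa k/(\gamma n)$. In round $3$, the components chosen earlier contain at most $\eta n$ posts of $Y_2$. So a repeat there has conditional probability at most $q'=\kappa\eta/\gamma$, and $q\le q'$.

Among any $2k+1$ prescribed choices, at least $k+1$ belong to rounds $1$ and $2$. They are therefore all repeats with probability at most $q^{k+1}(q')^k$. Since $8e\kappa q'/\gamma=1/2$, the union bound is at most
\[
\sum_{k\ge1}\Bigl(\frac{en}k\Bigr)^k8^k\Bigl(\frac{\kappa k}{\gamma n}\Bigr)^{k+1}(q')^k
=\sum_{k\ge1}\frac{\kappa k\,2^{-k}}{\gamma n}=O(1/n).
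\]
This proves (b).\qed
\end{proof}

\subsection{Few posts stay active}
Let $\beta=c/\kappa$, and write $x_t=n/|Y_t|$ for $t<K$.

\begin{lemma}
\label{lem:shrink}
Let $m\le\lambda n$. There is a constant $\varepsilon\in(0,1)$ such that, with probability $1-O(1/n)$, every $t\ge3$ with $t+1<K$ satisfies
\begin{itemize}
\item[(a)] $|Y_{t+1}|\le(1-\varepsilon)|Y_t|$,
\item[(b)] $|Y_{t+1}|\le\max\{\sqrt n,\ e^2\lambda n\,e^{-\beta x_t/2}\}$, and
\item[(c)] $|Y_t|>\sqrt n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the event in Lemma~\ref{lem:pool}(b). Fix $t\ge3$ and condition on a history of $t$ rounds with $t<K$. We bound by $e^{-\Omega(\sqrt n)}$ the probability that $\mathcal G$ holds, $t+1<K$, and one of (a)--(c) fails. This suffices, since $K\le n$.

For (a), on $\mathcal G$ the set $X_{t+1}=R_{t+1}(\emptyset)$ has at least $cn$ agents. Their choices in round $t+1$ lie in $Y_t\setminus Y_{t+1}$. So if (a) fails, some $\lceil cn\rceil$ agents of $X_t$ all choose from a set of at most $\varepsilon|Y_t|$ posts. This has probability at most $2^n2^m(\kappa\varepsilon)^{cn}$. We choose $\varepsilon$ with $(\kappa\varepsilon)^c=2^{-\lambda-2}$, which makes the bound at most $2^{-n}$.

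For (b) and (c), suppose that $|Y_{t+1}|=z$, where $1\le z\le m$. By Lemma~\ref{lem:certificate}, on $\mathcal G$ there are a set $Z\subseteq Y_t$ and a free set $J$ with
\[
|Z|=z,\qquad|J|\le z,\qquad|R_t(J)|\ge cn,
\]
such that no agent of $R_t(J)$ chooses a post of $Z$ in round $t+1$. There are at most $(e\lambda n/z)^z$ possibilities for each of $Z$ and $J$. The set $R_t(J)$ is determined by $J$ and the history. Its members choose independently, and each chooses a post of $Z$ with probability at least $z/(\kappa|Y_t|)$. So such a pair exists with probability at most
\begin{equation}
\label{eq:union}
\Bigl(\Bigl(\frac{e\lambda n}z\Bigr)^2e^{-\beta x_t}\Bigr)^z .
\end{equation}

If $z\ge e^2\lambda n\,e^{-\beta x_t/2}$, then~(\ref{eq:union}) is at most $e^{-2z}$. Summing over those $z$ that also exceed $\sqrt n$ gives (b). If $|Y_t|\le\sqrt n$, then $x_t\ge\sqrt n$, and the sum of~(\ref{eq:union}) over all $z\ge1$ is $e^{-\Omega(\sqrt n)}$. This gives (c).\qed
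\end{proof}

\begin{theorem}
\label{thm:upper}
With probability $1-O(1/n)$, Algorithm~\ref{alg} stops within $L+O(1)$ rounds on a random instance.
\end{theorem}
\begin{proof}
If $m>\lambda n$, use Lemma~\ref{lem:pool}(a). Otherwise assume the conclusions of Lemma~\ref{lem:shrink}, and put $\xi_t=\beta x_t/4$. Let $3\le t\le K-3$. Part (c), applied to $t+1$, gives $|Y_{t+1}|>\sqrt n$. So parts (a) and (b) give
\[
\xi_{t+1}\ge\frac{\xi_t}{1-\varepsilon}
\qquad\text{and}\qquad
\xi_{t+1}\ge\frac\beta{4\lambda}\,e^{2\xi_t-2}.
\]
The second inequality implies $\xi_{t+1}\ge e^{\xi_t}$ whenever $\xi_t\ge\xi^*$, where $\xi^*=2+\ln(4\lambda/\beta)$.

We have $x_3\ge n/m\ge1/\lambda$. By the first inequality, there is a constant $t_0\ge3$ such that either $K<t_0+2$ or $\xi_{t_0}\ge\max\{\xi^*,n/m\}$. In the first case we are done. In the second case, $\log^*\xi_t$ increases by at least one at each step from $t_0$ to $K-2$. By~(\ref{eq:floor}) we have $\xi_{K-2}\le n/\Delta$. Hence
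\[
\log^*(n/m)+(K-2-t_0)\le\log^*(n/\Delta),
\]
that is, $K\le L+t_0+2$.\qed
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give our main result.

\begin{theorem}
\label{thm:main}
For every $\kappa\ge1$ there is a constant $C$ such that, for all $n$ and $m$, a random instance $G$ satisfies
\[
L-C\le u^*(G)\le u(M_K)\le K\le L+C
\]
with probability $1-O(n^{-1/2})$. The expectations of $u^*(G)$, $u(M_K)$ and $K$ are also $L+O(1)$. In particular, for $m=n$ all three quantities equal $\log^*n+O(1)$.
\end{theorem}
\begin{proof}
The inequalities follow from Theorem~\ref{thm:lower}, Lemma~\ref{lem:guarantee} and Theorem~\ref{thm:upper}. Since $K\le n$ always holds, the exceptional event of Theorem~\ref{thm:upper} adds $O(1)$ to the expectation of $K$. Since $L\le\log^*n$, the exceptional event of Theorem~\ref{thm:lower} reduces the lower bound on the expectation of $u^*(G)$ by $O(1)$.\qed
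\end{proof}

For fixed $\alpha>1$ and $m=\lceil\alpha n\rceil$, we have $\log^*(n/m)=0$ and $n/\Delta\to1/(\alpha-1)$. This gives the following.

\begin{corollary}
\label{cor:surplus}
For every $\kappa\ge1$ there is an integer $C'$ such that the following holds for all fixed $\alpha>1$ and integers $k\ge C'$. Let $m=\lceil\alpha n\rceil$ and $n\to\infty$. The probability that some matching has unpopularity factor at most $k$ tends to $1$ if $\alpha-1\ge1/\tow(k-C')$, and tends to $0$ if $\alpha-1\le1/\tow(k+C')$.
\end{corollary}

\subsection*{Conclusion}
We determined the least unpopularity factor of a random instance up to an additive constant, and showed that the algorithm of~\cite{HKMN11} attains it to the same accuracy. We have not optimized the constant, and the one in our upper bound is large. Two questions remain open. One is whether $u^*(G)$ is concentrated on two consecutive values in the uniform model. The other is whether, for each fixed $k\ge2$, the property $u^*(G)\le k$ has a sharp threshold in $m/n$, as it does for $k=1$.

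\end{document}
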